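\documentclass{amsart}
\usepackage{amssymb, enumerate, url}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\HT}{HT}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Fp{\mathbb{F}_p}
\newcommand\Qb{\overline{\mathbb{Q}}}
\newcommand\Zb{\overline{\mathbb{Z}}}
\newcommand\Fb{\overline{\mathbb{F}}_p}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
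\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cX{\mathcal{X}}

\begin{document}

\title{On the essential $p$-dimension of isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the essential $p$-dimension of isogenies of complex abelian varieties, and show that for every odd prime it can be half of the essential dimension. For the isogenies in a reduced commutative ring of endomorphisms, and $p$ large, we give a formula for it: it is the largest number of eigenvalues on the Lie algebra that are non-units at one place above $p$. We prove the formula for real multiplications. In general we deduce it from the Hodge conjecture, whose recent proof in the CM case makes it apply to complex multiplications. For abelian varieties of Weil type the formula is equivalent to the algebraicity of the Weil classes. For a class of abelian varieties with real multiplication we also treat all \'etale covers of large prime exponent.
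\end{abstract}

\maketitle

\section{Introduction}

Essential dimension, which counts the parameters needed to define a Galois cover, goes back to Buhler and Reichstein (\cite{BR}). It has a local variant, the essential $p$-dimension, in which one may first pass to an extension of degree prime to $p$. Karpenko and Merkurjev (\cite{KM}) proved that over $\CC$ the two agree for the versal cover with a given $p$-group.

For isogenies of complex abelian varieties, the starting point was Brosnan's conjecture that multiplication by an integer $m\ge 2$ is incompressible. Fakhruddin and Saini (\cite{FS}) approached it by reduction modulo $p$. Farb, Kisin and Wolfson (\cite{FKW}) proved that multiplication by $p$ on a given abelian variety $X$ has essential $p$-dimension $\dim X$ when $p$ is large. Koll\'ar and Zhuang (\cite{KZ}) proved the conjecture, and showed that an isogeny $\alpha\colon A\to X$ of degree prime to $(\dim A)!$ satisfies
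\begin{equation}\label{eq:KZ}
\ed\alpha=\min_{B}\bigl(\dim A/B+\rk(B\cap\ker\alpha)\bigr),
\end{equation}
where $B$ runs over the abelian subvarieties of $A$. Their argument uses the birational geometry of varieties dominated by $A$, so it does not apply after an extension of degree prime to $p$. This leaves open the problem of computing the essential $p$-dimension of an isogeny whose kernel is a $p$-group, and in particular of deciding whether it is again given by \eqref{eq:KZ}. We show that it is not, and that it depends on the algebraic cycles of the abelian variety.

\begin{definition}
Let $\Gamma$ be a finite group and $T$ a $\Gamma$-torsor over an extension $K$ of $\CC$. Then $\ed T$ is the least transcendence degree of a field $\CC\subseteq L\subseteq K$ to which $T$ descends, and $\ed(T;p)$ is the minimum of $\ed T_{K'}$ over the finite extensions $K'/K$ of degree prime to $p$. For a torsor over an irreducible variety, such as an isogeny, these numbers are those of the generic fiber.
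\end{definition}

We write $\Qb$ for the algebraic closure of $\QQ$ in $\CC$. A \emph{place above $p$} is an absolute value $v$ of $\Qb$ extending the $p$-adic one.

\begin{definition}
Let $\varphi$ be an endomorphism of a complex abelian variety $X$, and let $\lambda_1,\dots,\lambda_g$ be its eigenvalues on $\Lie X$, which are algebraic integers. We set
\[
\ell_p(\varphi)=\max_v\#\{i : |\lambda_i|_v<1\},
\]
the maximum being taken over the places above $p$.
\end{definition}

In the next two statements $X$ is a complex abelian variety and $R\subseteq\End X$ is a reduced commutative subring. ``Large'' means larger than a bound depending only on $X$ and $R$. We begin with a lower bound.

\begin{theorem}\label{thm1}
For every large prime $p$ and every isogeny $\varphi\in R$ we have $\ed(\varphi;p)\ge \ell_p(\varphi)$.
\end{theorem}

Our main result is that this bound is the true value.

\begin{theorem}\label{thm2}
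Assume one of the following.
\begin{enumerate}[\upshape (a)]
\item $R\otimes\QQ$ is a product of totally real fields.
\item For every abelian variety $B$ of CM type, all rational Hodge classes on $X\times B$ are algebraic.
\end{enumerate}
Then for every large prime $p$ and every isogeny $\varphi\in R$ we have
\[
\ed(\varphi;p)=\ell_p(\varphi).
\]
\end{theorem}

The main theorem of the preprint \cite{CM} states that all rational Hodge classes on complex abelian varieties of CM type are algebraic. By that theorem, (b) holds whenever $X$ is of CM type. For arbitrary $X$ our formula remains conditional. The next result shows that an assumption on algebraic cycles cannot be avoided.

Suppose that $\dim X=2e$ and that $R$ is an order in an imaginary quadratic field $E$. The pair $(X,R)$ is \emph{of Weil type} if both embeddings of $E$ occur $e$ times in $\Lie X$. The plane $\bigwedge^{2e}_EH^1(X,\QQ)\subseteq H^{2e}(X,\QQ)$ then consists of Hodge classes, the \emph{Weil classes}.

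\begin{theorem}\label{thm3}
Let $(X,R)$ be of Weil type. The Weil classes are algebraic if and only if $\ed(\varphi;p)=\ell_p(\varphi)$ for every large prime $p$ and every isogeny $\varphi\in R$.
\end{theorem}

We can also treat isogenies that are not endomorphisms. The isogenies onto $X$ whose kernel is killed by $p$ correspond to the subspaces $\Lambda\subseteq H^1(X,\Fp)$. We write $\alpha_\Lambda$ for the one with $\ker\alpha_\Lambda^*=\Lambda$.

\begin{theorem}\label{thm4}
Let $X$ be a complex abelian variety defined over $\Qb$. Assume that $E=\End X\otimes\QQ$ is a totally real field and that $\dim X/[E:\QQ]$ is odd. Then for every large prime $p$ and every $\Lambda\subseteq H^1(X,\Fp)$ we have
\[
\ed(\alpha_\Lambda;p)=\min_P\Bigl(\tfrac12\dim H_P+\dim\Lambda/(\Lambda\cap H_P)\Bigr).
\]
Here $P$ runs over the sets of primes of $E$ above $p$, and $H_P$ is the sum of the corresponding components of $H^1(X,\Fp)$.
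\end{theorem}

Formula \eqref{eq:KZ} gives $\ed\alpha_\Lambda=\min(\dim\Lambda,\dim X)$, which uses only the two extreme choices of $P$. Thus at $p$ every factor $H_P$ behaves as if it came from an abelian subvariety, although $X$ is simple.

Sections 2 to 5 contain the proofs of the four theorems, in order. In the last section we give examples. In particular, for every $e\ge1$ and every prime $p>2e$ we exhibit an isogeny with kernel $(\ZZ/p)^{2e}$, essential dimension $2e$ and essential $p$-dimension $e$ (Example~\ref{ex1}).

\section{The proof of Theorem~\ref{thm1}}

Let us fix some notation for the rest of the paper. Let $\Sigma$ be the set of ring homomorphisms $R\to\Qb$. The action of $R$ by pullback gives a decomposition into eigenspaces $H^1(X,\Qb)=\bigoplus_{\tau\in\Sigma}H_\tau$. Put $n_\tau=\dim H_\tau$, and let $m_\tau$ be the multiplicity of $\tau$ in $\Lie X$, or equivalently in $H^{1,0}(X)$. For $S\subseteq\Sigma$ set
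\[
H_S=\bigoplus_{\tau\in S}H_\tau,\qquad n(S)=\sum_{\tau\in S}n_\tau,\qquad m(S)=\sum_{\tau\in S}m_\tau .
\]
The group $G=\Gal(\Qb/\QQ)$ acts on the coefficients, and $\sigma H_S=H_{\sigma S}$. If $c$ denotes complex conjugation, then $m(S)+m(cS)=n(S)$. For $\varphi\in R$ and a place $v$ above $p$, put $S(\varphi,v)=\{\tau:|\tau(\varphi)|_v<1\}$. Since $G$ permutes the places above $p$ transitively,
\begin{equation}\label{eq:ell}
\ell_p(\varphi)=\max_{v'}m(S(\varphi,v'))=\max_{\sigma\in G}m(\sigma S(\varphi,v)).
\end{equation}

For large $p$, the number $m(S(\varphi,v))$ is the dimension of the Lie algebra of a reduction of $\ker\varphi$. In characteristic $p$, bounding essential $p$-dimension by the dimension of a Lie algebra is a technique of Tossici and Vistoli (\cite{TV}). Passing from characteristic $0$ to characteristic $p$ is the method of \cite{FS} and \cite{FKW}. The version that we need is the following. The Taylor series argument in its proof is a standard one for $p$-adic differential equations (see \cite[Chapter~9]{Ke}).

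\begin{proposition}\label{prop:lower}
Give $\CC$ a non-archimedean absolute value with $|p|<1$. Let $\cO$ be its valuation ring, and put $\rho_0=|p|^{1/(p-1)}$. Let $\alpha\colon\cA\to\cX$ be an isogeny of abelian schemes over $\cO$. Choose bases $\partial_1,\dots,\partial_g$ of $\Lie\cA$ and $D_1,\dots,D_g$ of $\Lie\cX$ with $d\alpha(\partial_j)=a_jD_j$. Then
\[
\ed(\alpha_\CC;p)\ge\#\{j:|a_j|<\rho_0\}.
\]
\end{proposition}

\begin{proof}
Let $K\subseteq F$ be the function fields of $\cX_\CC$ and $\cA_\CC$. Let $\cO_K$ and $\cO_F$ be the local rings of $\cX$ and $\cA$ at the generic points of the special fibers. By smoothness they are the valuation rings of absolute values with value group $|\CC^\times|$. Since $\alpha$ is finite and the special fiber of $\cA$ is irreducible, $\cO_F$ is the integral closure of $\cO_K$ in $F$. So the absolute value of $K$ has only one extension to $F$. We view $D_j$ and $\partial_j$ as invariant derivations. They preserve $\cO_K$ and $\cO_F$ respectively, and $\partial_j|_K=a_jD_j$.

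Let $K'/K$ be finite of degree prime to $p$. The local degrees add up to $[K':K]$, so the absolute value has an extension to $K'$ of local degree prime to $p$. The ramification index is $1$, because $|\CC^\times|$ is divisible. The defect is a power of $p$, so it is $1$ as well, and the residue extension is separable. Hence the extension of completed valuation rings is finite \'etale, and the $D_j$ preserve the valuation ring of $K'$. It follows that $|D_jf|\le|f|$ for all $f\in K'$.

Suppose that over $K'$ the torsor descends to a field $L$ of transcendence degree $n$. Then $M=K'\otimes_KF$ equals $K'\otimes_LM_0$ for an \'etale $L$-algebra $M_0$. Let $D=\sum h_jD_j$ be an $L$-derivation of $K'$, with $h_j\in K'$ and $|h_j|\le1$. We claim that
\begin{equation}\label{eq:claim}
|h_j|\le|a_j|/\rho_0\quad\text{for all } j.
\end{equation}

The derivation $D$ extends uniquely to $M$. The extension kills $M_0$, and it restricts to $\sum(h_j/a_j)\partial_j$ on $F$. Extend the absolute value of $K'$ to one of the factors of $M$, and write $|\cdot|$ for the resulting multiplicative seminorm on $M$. Expanding $f\in M$ in a basis of $M_0$, we see that the sequence $|D^if|$ is bounded. Since $|i!|\ge\rho_0^i$, for $0<\rho<\rho_0$ we may define
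\[
\|f\|=\max_{i\ge0}\,|D^if/i!|\,\rho^i .
\]
The map $f\mapsto\sum (D^if)t^i/i!$ is a ring homomorphism, so by Gauss's lemma $\|\cdot\|$ is a multiplicative seminorm on $M$. It agrees with $|\cdot|$ on $K'$. Therefore both $\|\cdot\|$ and $|\cdot|$ restrict on $F$ to the unique extension of the absolute value of $K$. In particular $|Df|\le1/\rho$ for $f\in\cO_F$. By smoothness there are $f_1,\dots,f_g\in\cO_F$ such that the matrix $(\partial_jf_i)$ is invertible over $\cO_F$. Hence $|h_j/a_j|\le1/\rho$, and letting $\rho$ tend to $\rho_0$ we get \eqref{eq:claim}.

Put $J=\{j:|a_j|<\rho_0\}$. The $L$-derivations of $K'$ form a $K'$-vector space of dimension $g-n$. If $n<\#J$, there is a nonzero one with $h_j=0$ for all $j\notin J$. Scaling it so that $\max|h_j|=1$, we contradict \eqref{eq:claim}.
\end{proof}

We can now deduce the theorem. The variety $X$, with its action of $R$, extends to an abelian scheme over a finitely generated subring of $\CC$. By Noether normalization, there are an integer $N\ge1$ and algebraically independent $t_1,\dots,t_s\in\CC$ such that the elements of this subring are integral over $\Zb[1/N][t_1,\dots,t_s]$. Let $p$ be an odd prime dividing neither $N$ nor the discriminant of $R$, and let $v$ be a place above $p$. Extend $v$ to $\Qb(t_1,\dots,t_s)$ by the Gauss norm, and then to $\CC$. Now $X$ extends to an abelian scheme $\cX$ over the valuation ring $\cO$, with an action of $R$.

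The algebra $R\otimes\ZZ_p$ is \'etale over $\ZZ_p$. Hence $R\otimes\cO=\cO^\Sigma$, and $d\varphi$ is diagonalizable over $\cO$, with $\tau(\varphi)$ occurring $m_\tau$ times. For the same reason $|\tau(\varphi)|\le|p|<\rho_0$ for all $\tau\in S(\varphi,v)$. Proposition~\ref{prop:lower} gives $\ed(\varphi;p)\ge m(S(\varphi,v))$, and we conclude by \eqref{eq:ell}.

\section{The proof of Theorem~\ref{thm2}}

We need three lemmas. The first one, which is the key to the proof, turns a pair of cycles into a compression.

\begin{lemma}\label{lem:key}
Let $\psi\colon A\to A'$ be an isogeny. Let $Z\subseteq A$ be a subvariety of codimension $e$ and $Y'\subseteq A'$ a subvariety of dimension $e$, such that $Z\cdot\psi^*Y'$ is prime to $p$. Then for every abelian subvariety $X\subseteq A$ and every subgroup $\Gamma\subseteq X\cap\ker\psi$ we have $\ed(X\to X/\Gamma;p)\le e$.
\end{lemma}

\begin{proof}
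Put $Y=\psi^{-1}(Y')$ and $N=Z\cdot Y$. The group $\Gamma$ acts freely on $Y$ by translations. The fiber of the sum map $Z\times Y\to A$ over a point $a$ is $Y\cap(a-Z)$. Since $-1$ acts trivially on cohomology of even degree, this map is finite and flat of degree $N$ over a dense open subset of $A$. After translating $Z$, we may assume that this subset contains $0$, and hence the generic point of $X$.

Consider the closed subscheme
\[
I=\{(x,y)\in X\times Y : x-y\in Z\}.
\]
The projection $I\to X$ is the pullback of the sum map, so its generic fiber has length $N$. The scheme $I$ is stable under the diagonal action of $\Gamma$, and both projections are equivariant. Hence the torsor $I\to I/\Gamma$ is the pullback of $X\to X/\Gamma$, and also of $Y\to Y/\Gamma$.

In particular the generic fiber of $I/\Gamma\to X/\Gamma$ has length $N$. So it has a point whose residue field $K'$ is of degree prime to $p$ over $\CC(X/\Gamma)$. Over $K'$ our torsor is pulled back along a morphism $\spec K'\to Y/\Gamma$. The residue field of the image has transcendence degree at most $e$.
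\end{proof}

For $S\subseteq\Sigma$ consider the line
\[
W_S=\textstyle\bigwedge^{n(S)}H_S\subseteq H^{n(S)}(X,\Qb).
\]
It has Hodge type $(m(S),n(S)-m(S))$. We call it \emph{algebraic} if it lies in the $\Qb$-span of the classes of subvarieties.

\begin{lemma}\label{lem:cycles}
Suppose that $n(S)=2e$, and that $W_S$ and $W_{\Sigma\smallsetminus S}$ are algebraic. Let $p$ be large, let $v$ be a place above $p$, and let $\psi\in R$ be an isogeny with $S(\psi,v)=S$. Then $X$ has subvarieties $Z$ of codimension $e$ and $Y'$ of dimension $e$ such that $Z\cdot\psi^*Y'$ is prime to $p$.
\end{lemma}

\begin{proof}
Fix generators $z=\sum u_i[Z_i]$ of $W_S$ and $y=\sum w_j[Y_j]$ of $W_{\Sigma\smallsetminus S}$, where the $u_i$ and $w_j$ are algebraic integers. Then $\delta=\int_Xzy$ is a nonzero algebraic integer. It does not depend on $p$, $v$ or $\psi$, so for large $p$ it is a unit at all places above $p$. We have
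\[
\sum_{i,j}u_iw_j\,(Z_i\cdot\psi^*Y_j)=\int_Xz\,\psi^*y=\delta\prod_{\tau\notin S}\tau(\psi)^{n_\tau}.
\]
The right hand side is a unit at $v$. Hence one of the integers $Z_i\cdot\psi^*Y_j$ is prime to $p$.
\end{proof}

Let us say that $S$ is \emph{balanced} if $m(\sigma S)=n(S)/2$ for all $\sigma\in G$. In this case $\sum_\sigma W_{\sigma S}$ is defined over $\QQ$ and is spanned by Hodge classes, and the complement of $S$ is balanced too. The third lemma balances an arbitrary $S$ by adding factors of CM type. Auxiliary CM factors are used in a similar way in Hazama's work on the general Hodge conjecture (\cite{Ha}).

\begin{lemma}\label{lem:CM}
Let $S\subseteq\Sigma$, and put $e=\max_\sigma m(\sigma S)$ and $d=2e-n(S)$. Then $d\ge0$, and if $d=0$ then $S$ is balanced. If $d>0$, there are a CM field $L\subseteq\Qb$, fixed pointwise by the stabilizer of $S$ in $G$, and CM types $\Phi_1,\dots,\Phi_d$ of $L$, such that
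\[
m(\sigma S)+\#\{j:\sigma|_L\in\Phi_j\}=e\quad\text{for all }\sigma\in G.
\]
\end{lemma}

\begin{proof}
The function $f(\sigma)=e-m(\sigma S)$ has minimum $0$ and satisfies $f(\sigma)+f(c\sigma)=d$. This gives the first two assertions, so assume that $d>0$.

The center $C$ of $\End X\otimes\QQ$ is a product of totally real fields and CM fields. For a homomorphism $\chi\colon C\to\Qb$, let $H^\chi\subseteq H^1(X,\Qb)$ be the corresponding eigenspace. The algebra $\End X\otimes\CC$ acts on $H^\chi_\CC$ through a simple factor. So $H^\chi_\CC$ and its submodule $H^\chi_\CC\cap H^{1,0}$ are multiples of one simple module. Put $r_\chi=\dim(H^\chi_\CC\cap H^{1,0})/\dim H^\chi$. Then
\[
m(\sigma S)=\sum_\chi r_\chi\dim(H_{\sigma S}\cap H^\chi)=\sum_\chi r_{\sigma\chi}\dim(H_S\cap H^\chi).
\]
Hence $f(\sigma)$ depends only on the restriction of $\sigma$ to the compositum $L_1$ of the fields $\chi(C)$, which is totally real or CM.

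Let $L$ be the fixed field of the group of those $u\in G$ such that $f(\sigma u)=f(\sigma)$ for all $\sigma$. This group contains $\Gal(\Qb/L_1)$ and the stabilizer of $S$. Thus $L\subseteq L_1$, and $f$ is a function on $\Hom(L,\Qb)$. If $L$ were totally real, $f$ would be constant with value $d/2$, whereas its minimum is $0$. So $L$ is a CM field. For each pair $\{\sigma,c\sigma\}$ of embeddings of $L$, put $\sigma$ in $\Phi_j$ for $j\le f(\sigma)$, and put $c\sigma$ in $\Phi_j$ for $j>f(\sigma)$.
\end{proof}

We turn to the theorem. By Theorem~\ref{thm1}, only the upper bound is needed. Since $\Sigma$ has finitely many subsets, we may fix $S$ and consider only those $p$, $v$ and $\varphi$ with $S(\varphi,v)=S$. By \eqref{eq:ell}, $\ell_p(\varphi)$ is then the number $e$ of Lemma~\ref{lem:CM}.

Assume (a). Every $\tau$ is real, so $m_\tau=n_\tau/2$ and $n(S)=2e$. Let $\theta\in H^2(X,\ZZ)$ be a polarization, and let $\theta_\tau$ be its component in $\bigwedge^2H_\tau$. The $\tau$-eigenspace of $H_1(X,\mathbb R)=\Lie X$ is a complex subspace, so the Riemann form is nondegenerate on it. Hence $\theta_\tau^{m_\tau}$ spans $W_{\{\tau\}}$. Write the idempotent of $R\otimes\Qb$ attached to $\tau$ as $\sum b_i\varphi_i$, with $b_i\in\Qb$ and $\varphi_i\in R$. Then
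\[
\theta_\tau=\sum_ib_i^2\varphi_i^*\theta+\sum_{i<j}b_ib_j\bigl((\varphi_i+\varphi_j)^*\theta-\varphi_i^*\theta-\varphi_j^*\theta\bigr)
\]
is a combination of divisor classes. Taking products, we see that $W_S$ and $W_{\Sigma\smallsetminus S}$ are algebraic. Lemmas \ref{lem:cycles} and~\ref{lem:key} give $\ed(\varphi;p)\le e$ for large $p$.

Now assume (b). If $d=0$, then $S$ and its complement are balanced. So $W_S$ and $W_{\Sigma\smallsetminus S}$ are algebraic, and we conclude in the same way.

If $d>0$, let $L$ and the $\Phi_j$ be as in Lemma~\ref{lem:CM}. Choose abelian varieties $B_j$ with complex multiplication by $\cO_L$ of type $\Phi_j$. The ring $R'=R\times\cO_L^d$ acts on $A=X\times B_1\times\dots\times B_d$. Let $S'$ consist of $S$ together with the $d$ homomorphisms $R'\to\cO_L\subseteq\Qb$ given by the projections. Then $n(S')=2e$, and $m(\sigma S')=e$ for all $\sigma$. So $S'$ is balanced, and by (b) the lines attached to $S'$ and to its complement are algebraic. Note that $A$, $R'$ and $S'$ depend only on $S$.

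The decomposition group of $v$ stabilizes $S=S(\varphi,v)$, so it fixes $L$. Hence the prime $\mathfrak q$ of $L$ induced by $v$ has local degree~$1$. This means that the inclusion is the only embedding $L\to\Qb$ along which $v$ induces $\mathfrak q$. Choose a nonzero $\pi\in\mathfrak q$ lying in no other prime of $L$ above $p$. Then $\psi=(\varphi,\pi,\dots,\pi)\in R'$ is an isogeny with $S(\psi,v)=S'$. For large $p$, apply Lemma~\ref{lem:cycles} to $(A,R',S')$, and then Lemma~\ref{lem:key} to $X\subseteq A$ and $\Gamma=\ker\varphi$. We obtain $\ed(\varphi;p)\le e$, which completes the proof.

\section{The proof of Theorem~\ref{thm3}}

Here we go in the opposite direction, from a compression to a cycle. All sheaves are taken in the classical topology.

\begin{proposition}\label{prop:top}
Let $X$ be a smooth connected complex projective variety, let $e\ge1$, and let $p>2e$ be a prime. Let $T$ be the $(\ZZ/p)^{2e}$-torsor given by classes $x_1,\dots,x_{2e}\in H^1(X,\Fp)$, and put $\gamma=x_1\cdots x_{2e}$.

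If $\ed(T;p)\le e$, then $\gamma$ is the class modulo $p$ of an algebraic cycle. If $\ed(T;p)<e$, then $\gamma=0$.
\end{proposition}

\begin{proof}
Let $K'/\CC(X)$ be finite of degree prime to $p$, and let $L\subseteq K'$ be a field of transcendence degree $\ed(T;p)\le e$ to which $T_{K'}$ descends. We may assume that $L$ is algebraically closed in $K'$. Choose a smooth projective model $Y$ of $L$ such that the descended torsor extends over the complement of a simple normal crossing divisor $D$. Choose a smooth projective model $X'$ of $K'$ with morphisms $h\colon X'\to X$ and $f\colon X'\to Y$. The fibers of $f$ are connected, so $f_*\Fp=\Fp$.

Let $\cG\subseteq R^1f_*\Fp$ be the subsheaf generated by the $h^*x_i$. We claim that $\dim\cG_y\le s$ if $y$ lies on exactly $s$ components of $D$. Indeed, let $U$ be a small polydisc around $y$. Since $\pi_1(U\smallsetminus D)=\ZZ^s$, the linear combinations of the descended classes that vanish on $U\smallsetminus D$ form a subspace of $\Fp^{2e}$ of codimension at most $s$. The corresponding combinations of the $h^*x_i$ vanish on the complement of a nowhere dense analytic subset of the manifold $f^{-1}(U)$. So they vanish on $f^{-1}(U)$, which proves the claim.

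Represent $Rf_*\Fp$ by a complex $\cK$ in nonnegative degrees. Let $\cC\subseteq\cK$ be the subcomplex consisting of $\cK^0$ and of the cocycles in $\cK^1$ whose class lies in $\cG$. Its cohomology sheaves are $\Fp$ in degree $0$ and $\cG$ in degree $1$. Comparing the exact sequences of low degree terms for $\cC$ and $\cK$, we see that $h^*x_i$ lifts to a class $\xi_i\in H^1(Y,\cC)$.

Since $p>2e$, averaging over the symmetric group defines a direct summand $\cS$ of $\cC^{\otimes 2e}$. The cup product $\cC^{\otimes2e}\to\cK$ is invariant under permutations in the derived category, so it factors through $\cS$. It sends $\xi_1\otimes\dots\otimes\xi_{2e}$ to $h^*\gamma$. Therefore $h^*\gamma$ comes from $H^{2e}(Y,\cS)$.

By the K\"unneth formula, $\cH^0(\cS)=\Fp$ and the stalk of $\cH^b(\cS)$ at $y$ is $\bigwedge^b\cG_y$. By the claim, $\cH^b(\cS)$ is supported on a closed algebraic subset of dimension at most $e-b$. For $b\ge1$ we have $2e-b>2(e-b)$, so $H^{2e-b}(Y,\cH^b(\cS))=0$. Hence $H^{2e}(Y,\Fp)\to H^{2e}(Y,\cS)$ is surjective. The composite $\Fp\to\cS\to\cK$ is the unit, and we conclude that $h^*\gamma=f^*\eta$ for some $\eta\in H^{2e}(Y,\Fp)$.

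If $\dim Y=e$ then $\eta$ is a multiple of the class of a point, and if $\dim Y<e$ then $\eta=0$. Both assertions now follow from $(\deg h)\gamma=h_*f^*\eta$.
\end{proof}

Let $(X,R)$ be of Weil type. Then $\Sigma=\{\tau,c\tau\}$, and the Weil classes span $W_{\{\tau\}}\oplus W_{\{c\tau\}}$. Every subset $S$ of $\Sigma$ is balanced. If the Weil classes are algebraic, then so is every $W_S$. The formula then follows from Theorem~\ref{thm1} and Lemmas \ref{lem:cycles} and~\ref{lem:key}.

Conversely, assume the formula. Fix a generator $z$ of $W_{\{\tau\}}$ lying in $H^{2e}(X,\Zb)$. Let $\lambda\colon H^{2e}(X,\ZZ)\to\ZZ$ be a linear form that vanishes on all algebraic classes. It is enough to show that $\lambda(z)=0$, for then $W_{\{\tau\}}$ and its conjugate are algebraic.

Let $p$ be a large prime that splits in $E$, and let $v$ be a place above $p$. Choose $\varphi\in R$ with $S(\varphi,v)=\{\tau\}$. Then $\ed(\varphi;p)=\ell_p(\varphi)=e$. Let $x_1,\dots,x_{2e}$ be a basis of the kernel of $\varphi^*$ on $H^1(X,\Fp)$. The torsor that these classes define is a quotient of $\varphi$, so its essential $p$-dimension is at most $e$. By Proposition~\ref{prop:top}, $\lambda(x_1\cdots x_{2e})=0$ in $\Fp$.

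Since $p$ does not divide the discriminant of $R$, the decomposition of $H^1$ into eigenspaces is defined over the valuation ring of $v$. The reduction of the $\tau$-eigenspace is spanned by the $x_i$, so the reduction of $z$ is a multiple of $x_1\cdots x_{2e}$. Hence $|\lambda(z)|_v<1$. This happens for infinitely many $p$, so the algebraic integer $\lambda(z)$ is zero.

\section{The proof of Theorem~\ref{thm4}}

We start with a lemma of linear algebra, a variant of Rado's theorem on independent transversals.

\begin{lemma}\label{lem:rado}
Over an algebraically closed field, let $u\colon\Lambda\to U$ and $u_\tau\colon\Lambda\to V_\tau$ be linear maps of finite-dimensional spaces, where $\tau$ runs over a finite set $\Sigma$ and each $V_\tau$ is symplectic of dimension $2h$. For general Lagrangian subspaces $F_\tau\subseteq V_\tau$, the map $\Lambda\to U\oplus\bigoplus_\tau V_\tau/F_\tau$ has rank
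\[
\min_{S\subseteq\Sigma}\bigl(h\,\#S+\rk(u,(u_\tau)_{\tau\notin S})\bigr).
\]
\end{lemma}

\begin{proof}
First, every subspace $N\subseteq V_\tau$ of dimension $h$ has a Lagrangian complement. Indeed, let $F$ be isotropic of dimension less than $h$, with $F\cap N=F\cap N^\perp=0$. The spaces $F^\perp\cap N^\perp$ and $F^\perp\cap N$ are nonzero, so they are not contained in $F$. Taking orthogonals, we find that $F^\perp$ lies in neither $F+N$ nor $F+N^\perp$. So we can enlarge $F$ by a vector of $F^\perp$ outside both, and continue. It follows that for a subspace $N$ of any dimension and a general $F_\tau$, the image of $N$ in $V_\tau/F_\tau$ has dimension $\min(h,\dim N)$.

We now use induction on $\#\Sigma$, the empty case being trivial. Fix $\tau_0\in\Sigma$, take general $F_\tau$ for $\tau\ne\tau_0$, and let $w$ be the map $\Lambda\to U\oplus\bigoplus_{\tau\ne\tau_0}V_\tau/F_\tau$. For general $F_{\tau_0}$ the rank in question is
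\[
\rk w+\min\bigl(h,\dim u_{\tau_0}(\ker w)\bigr)=\min\bigl(h+\rk w,\ \rk(w,u_{\tau_0})\bigr).
\]
Apply the induction hypothesis to $u$ and to $(u,u_{\tau_0})$.
\end{proof}

Let $X$ be as in the theorem. Put $R=\End X$ and $h=\dim X/[E:\QQ]$, and call $\mu$ the minimum in the statement. Let $k$ be a number field over which $X$, its endomorphisms and a polarization are defined. We take $p\ge5$ prime to the discriminant of $R$ and to the degree of the polarization, and such that $X$ has good reduction above $p$.

The upper bound follows from Theorem~\ref{thm2}(a). Given $P$, choose a nonzero $\varphi\in R$ that lies in the primes of $P$ and in no other prime above $p$. Then $\ker\varphi^*=H_P$ and $\ell_p(\varphi)=\frac12\dim H_P$. So, after an extension of degree prime to $p$, all classes of $H_P$ descend to a field of transcendence degree $\frac12\dim H_P$. By Kummer theory, each further class of $H^1(X,\Fp)$ needs at most one more parameter. Hence $\ed(\alpha_\Lambda;p)\le\mu$.

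For the lower bound we use two known results. Fix a place above $p$, let $\cO$ be the valuation ring of the completion of $\Qb$, and let $\varpi\in\cO$ satisfy $|\varpi|=|p|^{1/(p-1)}$.

\begin{enumerate}[\upshape (i)]
\item For large $p$, the image of $\Gal(\Qb/k)$ acting on $H^1(X,\Fp)$ contains the group $\prod_{\mathfrak p\mid p}\Sp_{2h}(R/\mathfrak p)$ (\cite[Theorem~B]{BGK}). This is the only place where we use that $h$ is odd.
\item Let $\omega_X$ be the $\cO$-module of invariant differentials of the abelian scheme extending $X$. The Hodge--Tate map $\HT\colon H^1(X,\ZZ_p)\otimes\cO\to\omega_X$ is functorial in $X$, and its kernel is isotropic for the polarization (\cite{Ta}). Its cokernel is killed by $\varpi$ (\cite[Th\'eor\`eme~II.1.1]{Fa}).
\end{enumerate}

Let $I$ be the image of $\HT$, a free $\cO$-module. We have $H^1(X,\Fb)=\bigoplus_{\tau\in\Sigma}V_\tau$, where each $V_\tau$ is symplectic of dimension $2h$. By (ii), the kernel of the surjection $H^1(X,\Fb)\to I\otimes\Fb$ is a sum of Lagrangian subspaces of the $V_\tau$.

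We claim that some Galois conjugate of $\Lambda$ spans a subspace of dimension at least $\mu$ in $I\otimes\Fb$. Consider the function
\[
S\longmapsto h\,\#S+\rk\Bigl(\Lambda\otimes\Fb\to\bigoplus_{\tau\notin S}V_\tau\Bigr).
\]
It is submodular, so the union of the sets at which it is minimal is again such a set. This union is stable under Frobenius, so it corresponds to a set $P$ of primes. Hence the minimum of the function is $\mu$. By Lemma~\ref{lem:rado}, for general $s\in\prod_\tau\Sp(V_\tau)$ the map $s(\Lambda\otimes\Fb)\to I\otimes\Fb$ has a nonzero minor of size $\mu$.

The group $\prod_\tau\Sp(V_\tau)$ is the group of $\Fb$-points of the Weil restriction of $\Sp_{2h}$ from $R/pR$ to $\Fp$. A fixed product of root subgroups gives a map from an affine space to $\Sp_{2h}$ that is dominant in every characteristic. Pulling the minor back along the Weil restriction of this map, we get a nonzero polynomial with coefficients in $\Fb$, on an affine space defined over $\Fp$. Its degree is bounded in terms of $\dim X$. When $p$ exceeds that bound, it is nonzero at some $\Fp$-point. Together with (i), this proves the claim.

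Conjugating by an automorphism of $\CC$ does not change essential $p$-dimension, so we may assume that $\Lambda$ itself has the property in the claim. Write $\alpha_\Lambda=\alpha\colon A\to X$. There are $y_1,\dots,y_\mu\in H^1(X,\ZZ_p)$, with reductions in $\Lambda$, such that the $\HT(y_i)$ form a basis of a direct summand $I'$ of $I$. Since $\alpha^*y_i$ is divisible by $p$, functoriality gives $\alpha^*I'\subseteq p\,\omega_A$. Let $I''$ be the saturation of $I'$ in $\omega_X$. By (ii) we have $\varpi I''\subseteq I\cap I''=I'$, so
\[
\alpha^*I''\subseteq(p/\varpi)\,\omega_A .
\]
As $I''$ is a direct summand of $\omega_X$ of rank $\mu$, at least $\mu$ elementary divisors of $d\alpha$ are divisible by $p/\varpi$. Since $p\ge5$, we have $|p/\varpi|<|p|^{1/(p-1)}$. Extending the place to $\CC$ and applying Proposition~\ref{prop:lower}, we get $\ed(\alpha;p)\ge\mu$.

\section{The essential $p$-dimension of some isogenies}

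In the theorems above, $X$ is fixed and $p$ is large. In our first example the prime is chosen in advance.

\begin{example}\label{ex1}
Let $e\ge1$ and let $p>2e$ be a prime. Choose an integer $a>p+1$ prime to $p$. The polynomial $t^2-at+p$ is irreducible, with real roots $\lambda_1$ and $\lambda_2$. Let $E$ be the field that it defines, and let $\varphi\in\cO_E$ be the class of $t$. Let $(X,\theta)$ be a principally polarized abelian variety of dimension $2e$ with $\End X=\cO_E$. A very general one with real multiplication by $\cO_E$ will do (\cite{Sh}). Then $X$ is simple and $\ker\varphi\simeq(\ZZ/p)^{2e}$, so $\ed\varphi=2e$ by \eqref{eq:KZ}.

Write $\theta=\theta_1+\theta_2$ according to the two embeddings of $E$. Then $\int_X\theta_1^e\theta_2^e=(e!)^2$ and $\varphi^*\theta=\lambda_1^2\theta_1+\lambda_2^2\theta_2$. Hence
\[
\int_X\theta^e\,\varphi^*\theta^e=(e!)^2\sum_{i=0}^e\binom ei^2\lambda_1^{2i}\lambda_2^{2e-2i}\equiv(e!)^2a^{2e}\not\equiv0\pmod p .
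\]
Lemma~\ref{lem:key} gives $\ed(\varphi;p)\le e$. The product of a basis of $\ker\varphi^*\subseteq H^1(X,\Fp)$ is nonzero, so Proposition~\ref{prop:top} gives the opposite inequality. Therefore
\[
\ed\varphi=2e,\qquad \ed(\varphi;p)=e .
\]
For $e=1$ this yields an example on an abelian surface at every odd prime.
\end{example}

The essential $p$-dimension can also lie strictly between half the rank of the kernel and the essential dimension.

\begin{example}
Let $X$ be the Jacobian of the curve $y^2=x^7-1$. It is a simple threefold with complex multiplication by $R=\ZZ[\zeta_7]$, of type $\{1,2,3\}\subseteq(\ZZ/7)^\times$. Let $p\equiv1,2,4\pmod 7$ be a large prime, and let $\varphi$ be an element of norm $p$ in the ring of integers of $\QQ(\sqrt{-7})$. Then $\ker\varphi\simeq(\ZZ/p)^3$, and $\ed\varphi=3$ by \eqref{eq:KZ}. The set $S(\varphi,v)$ is $\{1,2,4\}$ or $\{3,5,6\}$ according to the place $v$, so $\ell_p(\varphi)=2$. Theorem~\ref{thm2} and \cite{CM} give $\ed(\varphi;p)=2$.
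\end{example}

\begin{example}
Markman (\cite{Ma}) proved that the Weil classes of every abelian fourfold of Weil type are algebraic. Let $(X,R)$ be such a fourfold, with $X$ simple. Let $p$ be a large prime, and let $\varphi\in R$ have norm $p$. Then $\ed\varphi=4$ by \eqref{eq:KZ}, while $\ed(\varphi;p)=2$ by Theorem~\ref{thm3}.
\end{example}

We do not know whether the formula of Theorem~\ref{thm2} holds at every odd prime that does not divide the discriminant of $R$. Nor do we know how to extend Theorem~\ref{thm4} to all abelian varieties. By Theorem~\ref{thm3}, any such extension would have to detect whether Weil classes are algebraic.

\end{document}
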